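\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ghrproblem}{The Gr\"unbaum--Hadwiger--Ramos problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hyperplane mass partitions via one parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gr\"unbaum--Hadwiger--Ramos problem asks for the least dimension $\Delta(j,k)$ in which any $j$ masses can be cut simultaneously into $2^k$ equal parts by $k$ hyperplanes. Blagojevi\'c, Frick, Haase and Ziegler showed by relative equivariant obstruction theory that $\Delta(j,k)$ attains the Avis--Ramos lower bound whenever a certain number of concatenated Gray codes is odd. They also determined $\Delta(2^t-1,2)$, $\Delta(2^t,2)$, $\Delta(2^t+1,2)$, $\Delta(2,3)$ and $\Delta(4,3)$.

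We give short proofs of all these results from one count of zeros modulo~$2$. The case of $2^t+1$ masses, which so far required the signs of the solutions on the moment curve, follows from the parity for $2^t$ masses. No cell complex, cohomology or computer enumeration is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Gr\"unbaum--Hadwiger--Ramos hyperplane mass partition problem}

A question of Gr\"unbaum \cite{Gru} from 1960, on cutting a convex body into orthants of equal volume, was brought into the following form through the work of Hadwiger \cite{Had} and Ramos \cite{Ram}. A \emph{mass} is a Borel probability measure on $\R^d$ that vanishes on all affine hyperplanes. An arrangement of $k$ hyperplanes \emph{equiparts} it if each of the $2^k$ orthants has measure $2^{-k}$.

\begin{ghrproblem}
Find the least $d=\Delta(j,k)$ for which any $j$ masses on $\R^d$ are equiparted by one arrangement of $k$ affine hyperplanes.
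\end{ghrproblem}

Masses on the moment curve give the bound of Avis \cite{Avis} and Ramos \cite{Ram},
\begin{equation}\label{eq:lower}
\Delta(j,k)\ge\big\lceil\tfrac{2^k-1}{k}j\big\rceil ,
\end{equation}
whose proof is recalled in Section~\ref{sec:zeros}. Ramos conjectured equality. This was recently disproved by Sober\'on \cite{Sob} for $(j,k)=(1,4)$, and by Frick \cite{Fri} for $k=2$ and $j=6,10,14,\dots$. The principal cases with $k\ge2$ in which equality does hold are those of Blagojevi\'c, Frick, Haase and Ziegler \cite{BFHZ}. They are the subject of this paper.

\subsection{Obstruction theory and parity counts}

The proofs in \cite{BFHZ} construct an equivariant cell decomposition of the join $(S^d)^{*k}$, derive boundary formulas, and evaluate a relative obstruction cocycle on a cell. The value $\Delta(2^t+1,2)$ needs in addition a comparison of the signs of all solutions on the moment curve, as does its proof by equivariant degrees in \cite[Sec.\,5]{Survey}. The value $\Delta(4,3)$ rests on a computer enumeration. Kliem \cite{Kli} kept the obstruction theory and replaced the enumeration by an analysis of dyadic valuations of multinomial coefficients.

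We work on the product $(S^d)^k$ and count orbits of zeros modulo~$2$ along a homotopy. This principle is well known from B\'ar\'any's proof of the Borsuk--Ulam theorem \cite{Bar}; see also \cite[Sec.\,2.2]{Mat} and \cite{Mus}. Parity counts for equipartitions go back to Ramos \cite{Ram}. The closest earlier work is by Vre\'cica and \v Zivaljevi\'c \cite{VZ}. Following \cite{MVZ}, they prove $\Delta(2,3)=5$ by counting $13$ orbits of zeros on the product, and they remark that the join can be dispensed with in such calculations. Our proof has three parts.

\begin{compactitem}[ $\bullet$ ]
\item We pad the test map with free coordinates until domain and target have equal dimension. The parity count then applies to all parameters at once, and is the same however the free coordinates are filled in (Proposition~\ref{prop:main}).
\item Squaring turns a congruence modulo $2$ into one modulo $4$. This reduces the Gray code counts for $\Delta(2^t,2)$, $\Delta(2,3)$ and $\Delta(4,3)$ to a single coefficient, which equals~$2$ (Lemma~\ref{lem:odd}).
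\item For $2^t+1$ masses we reuse the count for $2^t$ masses. The last mass fills half of the free coordinates, and the other half are set to zero. If there were no equipartition, a certain Brouwer degree would be both $0$ and an odd multiple of~$4$ (Section~\ref{sec:plusone}).
\end{compactitem}

The third part is the main new idea: no sign of any solution has to be determined. The tools we take for granted are Weierstrass approximation, parametric transversality, the classification of compact $1$-manifolds, and the Brouwer degree.

\subsection{Statement of the main results}

A $k$-bit \emph{Gray code} is a binary matrix whose columns list each vector of $\{0,1\}^k$ once, with neighboring columns differing in exactly one row. The next definition is \cite[Def.\,1.1]{BFHZ} in the more general form of \cite{Kli}.

\begin{definition}
Let $j,k\ge1$, and let $c=(c_1,\dots,c_k)$ be non-negative integers with sum $(2^k-1)j$. A binary matrix $A=(A_1,\dots,A_j)$ is \emph{$c$-equiparting} if
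\begin{compactenum}[\rm (a)]
\item the blocks $A_i$ are $k$-bit Gray codes, and $A_{i+1}$ begins with the column with which $A_i$ ends; and
\item the entries in row $s$ of $A$ change exactly $c_s$ times, for $1\le s\le k$.
\end{compactenum}
We write $N(c)$ for the number of such matrices up to permuting and complementing rows.
\end{definition}

In particular, $N(d-\ell,d,\dots,d)$ is what \cite{BFHZ} calls the number of non-equivalent $\ell$-equiparting matrices.

\begin{example}
For $j=k=2$ we have $N(3,3)=1$. The only class is represented by
\[
\left(\begin{array}{cccc|cccc}
0&1&1&0&0&0&1&1\\
0&0&1&1&1&0&0&1
\end{array}\right).
\]
\end{example}

\begin{theorem}\label{th:criterion}
If $N(c)$ is odd, then $\Delta(j,k)\le\max_s c_s$. In particular, let $d=\lceil\frac{2^k-1}{k}j\rceil$ and $\ell=dk-(2^k-1)j$. If $N(d-\ell,d,\dots,d)$ is odd, then $\Delta(j,k)=d$.
\end{theorem}

The second assertion is \cite[Thm.\,1.4]{BFHZ}, and the first is its extension in \cite{Kli}. The geometric meaning of $N(c)$, given in \cite[Thm.\,1.3]{BFHZ}, is recovered in Lemma~\ref{lem:model}.

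For two hyperplanes we prove \cite[Thm.\,1.5]{BFHZ}.

\begin{theorem}\label{th:two}
For every $t\ge1$:
\begin{compactenum}[\rm (i)]
\item $\Delta(2^t-1,2)=3\cdot2^{t-1}-1$,
\item $\Delta(2^t,2)=3\cdot2^{t-1}$,
\item $\Delta(2^t+1,2)=3\cdot2^{t-1}+2$.
\end{compactenum}
\end{theorem}

Part (i) also follows from the upper bound of Mani-Levitska, Vre\'cica and \v Zivaljevi\'c \cite{MVZ}, and (ii) for $t=1$ is due to Hadwiger \cite{Had}. Parts (ii) and (iii) were stated earlier in \cite{Ram,MVZ} and \cite{Ziv}, respectively. Those arguments are criticized in \cite{Survey}, with a response in \cite{VZ}.

For three hyperplanes we prove \cite[Thm.\,1.6]{BFHZ}, whose first part was stated by Ramos \cite{Ram}.

\begin{theorem}\label{th:three}
$\Delta(2,3)=5$ and $\Delta(4,3)=10$.
\end{theorem}

The same calculation gives, with no further work, the bound of Kliem \cite{Kli}:
\begin{equation}\label{eq:kliem}
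\Delta(2^t,k)\le 2^{t-1}(2^{k-1}+1)\qquad\text{for }t\ge1,\ k\ge2.
\end{equation}

\section{The configuration space test map scheme and a parity lemma}
\label{sec:scheme}

Fix $j$, $k$, $c$ as above and an integer $d\ge\max_s c_s$. Put $\ell_s:=d-c_s$.

\subsection{The configuration space}
We regard a point $(a_0,\dots,a_d)\in S^d$ as the affine function $a_0+a_1x_1+\dots+a_dx_d$ on $\R^d$. The configuration space is
\[
Y:=(S^d)^k\subset\R^{(d+1)k}.
\]
A point $v=(v_1,\dots,v_k)\in Y$ and a sign vector $\alpha\in\{\pm1\}^k$ determine the open orthant
\[
\mathcal O_\alpha(v):=\{x\in\R^d:\alpha_sv_s(x)>0\text{ for all }s\}.
\]

\subsection{The group action and the test space}
Let $\Sym_c\subseteq\Sym_k$ consist of the permutations that fix the vector $c$, and let $G:=\{\pm1\}^k\rtimes\Sym_c$. By permuting the entries of $k$-tuples and changing their signs, $G$ acts on $Y$, on sign vectors, and on
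\[
R:=\R^{\ell_1}\oplus\dots\oplus\R^{\ell_k}.
\]
Through its action on sign vectors it permutes the coordinates of
\[
U:=\Big\{(y_\alpha)_{\alpha\in\{\pm1\}^k}:\ y_\alpha\in\R,\ \sum_\alpha y_\alpha=0\Big\}.
\]
The test space is $V:=U^{\oplus j}\oplus R$. The summand $R$ holds the free coordinates, and it makes the dimensions agree:
\begin{equation}\label{eq:dim}
\dim V=(2^k-1)j+\ell_1+\dots+\ell_k=kd=\dim Y.
\end{equation}
A point of $Y$ is \emph{free} if its stabilizer in $G$ is trivial. The non-free points form a compact set.

\subsection{The test map}
For masses $\M=(\mu_1,\dots,\mu_j)$ on $\R^d$ define
\[
\phi_\M\colon Y\longrightarrow U^{\oplus j},\qquad
\phi_\M(v):=\big(\mu_i(\mathcal O_\alpha(v))-2^{-k}\big)_{i,\alpha}.
\]
Since hyperplanes have measure zero, this map takes values in $U^{\oplus j}$ and is continuous, by dominated convergence. It is equivariant because $\mathcal O_{g\alpha}(gv)=\mathcal O_\alpha(v)$.

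\begin{lemma}\label{lem:free}
If $\phi_\M(v)=0$, then $v$ is free, and the zero sets of $v_1,\dots,v_k$ are hyperplanes that equipart $\M$.
\end{lemma}

\begin{proof}
All orthants have measure $2^{-k}$, so none is empty. Hence no $v_s$ is constant, and $v_r\ne\pm v_s$ for $r\ne s$. The latter means that only the identity of $G$ fixes $v$.
\end{proof}

\subsection{The parity lemma}
A zero of a continuous map $Y\to V$ is \emph{regular} if the map is smooth near it and has invertible derivative there. The following lemma is standard in spirit; compare \cite[Prop.\,3]{VZ}. We prove it in full, since the action is not free on all of $Y$.

We use the parametric transversality theorem \cite[Sec.\,2.3]{GP} in this form. Let $X$ be a manifold with boundary and $\mathcal B$ an open subset of a Euclidean space. If $0$ is a regular value of a smooth map $H\colon X\times\mathcal B\to V$ and of its restriction to $\partial X\times\mathcal B$, then for almost all $p\in\mathcal B$ it is a regular value of $H(\cdot,p)$ and of its restriction to $\partial X$.

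\begin{lemma}\label{lem:parity}
Let $F_0,F_1\colon Y\to V$ be continuous equivariant maps such that all zeros of $(1-\theta)F_0+\theta F_1$ are free, for all $\theta\in[0,1]$. Suppose that the zeros of $F_0$ are regular and form $N$ orbits. Then $F_1$ is a uniform limit of smooth equivariant maps whose zeros are regular and free, and form a number of orbits congruent to $N$ modulo~$2$.
\end{lemma}

\begin{proof}
By compactness, the hypothesis on $(1-\theta)F_0+\theta F_1$ survives uniformly small changes of $F_0$ and $F_1$. By Weierstrass approximation and averaging over $G$, both maps are uniform limits of equivariant polynomial maps.

We may assume that $F_0$ is smooth. Indeed, take an invariant smooth function $\chi\colon Y\to[0,1]$ that equals $1$ near the zeros of $F_0$ and is supported where $F_0$ is smooth. If $p_0$ is an equivariant polynomial map close enough to $F_0$, then $\chi F_0+(1-\chi)p_0$ is smooth, agrees with $F_0$ near its zeros, and has no other zeros.

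Let $\varepsilon>0$ be small. Let $\mathcal P$ be the space of equivariant polynomial maps $\R^{(d+1)k}\to V$ of degree at most $n$, where $n\ge|G|$ is so large that the open set
\[
\mathcal B:=\{p\in\mathcal P:\|p-F_1\|<\varepsilon\text{ on }Y\}
\]
is not empty. Evaluation at a free point $v$ maps $\mathcal P$ onto $V$. To see this, take a real polynomial $h$ of degree less than $|G|$ that is $1$ at $v$ and $0$ on the rest of its orbit. For $w\in V$, the map $y\mapsto\sum_{g\in G}h(g^{-1}y)\,gw$ lies in $\mathcal P$ and sends $v$ to $w$.

Now consider
\[
H(v,\theta,p):=(1-\theta)F_0(v)+\theta p(v)\qquad\text{on }Y\times[0,1]\times\mathcal B.
\]
At a zero of $H$ the point $v$ is free. So the derivative with respect to $p$ is onto if $\theta>0$, and the derivative with respect to $v$ is onto if $\theta=0$. By parametric transversality and \eqref{eq:dim}, for almost all $p\in\mathcal B$ the zeros of $p|_Y$ are regular and the zero set of $H(\cdot,\cdot,p)$ is a compact $1$-manifold. Its boundary consists of the zeros of $F_0$ at $\theta=0$ and the zeros of $p|_Y$ at $\theta=1$. As $G$ acts freely on it, the quotient is also a compact $1$-manifold, and so has an even number of boundary points.
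\end{proof}

\section{A model map on the moment curve}

\subsection{The zeros of the model map}
\label{sec:zeros}
Let $\gamma(\tau):=(\tau,\tau^2,\dots,\tau^d)$. For $v\in Y$ write $f_s:=v_s\circ\gamma$. This is the non-zero polynomial of degree at most $d$ with coefficient vector $v_s$. Choose real numbers $q_1<\dots<q_d$ and, to their right, disjoint compact intervals $I_1<\dots<I_j$ of positive length. Let $\nu_i$ be the image under $\gamma$ of the uniform probability measure on $I_i$. Then $\N:=(\nu_1,\dots,\nu_j)$ is a collection of masses.

If $v$ equiparts $\N$, then $(f_1,\dots,f_k)$ takes all $2^k$ sign vectors on each $I_i$. Hence
\begin{equation}\label{eq:roots}
f_1\cdots f_k\text{ has at least $2^k-1$ distinct roots in the interior of each }I_i .
\end{equation}
This observation is valid in every dimension $d$. It forces $kd\ge(2^k-1)j$, which proves \eqref{eq:lower}.

The \emph{model map} is the equivariant map
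\[
F_0:=(\phi_\N,\psi_0)\colon Y\longrightarrow U^{\oplus j}\oplus R,\qquad
\psi_0(v):=\big(f_s(q_1),\dots,f_s(q_{\ell_s})\big)_{1\le s\le k}.
\]
Its zeros are the equipartitions of $\N$ in which the $s$-th hyperplane passes through $\gamma(q_1),\dots,\gamma(q_{\ell_s})$. Thus for $c=(d-\ell,d,\dots,d)$ the next lemma contains \cite[Thm.\,1.3]{BFHZ}. The use of roots as coordinates follows \cite{MVZ,VZ}.

\begin{lemma}\label{lem:model}
The zeros of $F_0$ are regular, and they are in equivariant bijection with the $c$-equiparting matrices. In particular they form $N(c)$ orbits.
\end{lemma}

\begin{proof}
Let $F_0(v)=0$. Besides the roots in \eqref{eq:roots}, the product $f_1\cdots f_k$ has roots of total multiplicity at least $\ell_1+\dots+\ell_k$ at the points $q_r$. By \eqref{eq:dim} this accounts for $kd$ roots, so there are no others. Therefore each $f_s$ has $d$ simple real roots, namely $q_1,\dots,q_{\ell_s}$ and $c_s$ roots inside the intervals. Moreover, each $I_i$ contains exactly $2^k-1$ roots of the product, all simple. They cut $I_i$ into $2^k$ pieces, which must have distinct sign vectors and hence equal lengths.

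List the sign vectors of all pieces from left to right as columns, writing $0$ for $+$ and $1$ for $-$. One sign changes at each cut and none changes between the intervals, so we get a $c$-equiparting matrix. Conversely, such a matrix prescribes $d$ distinct roots of each $f_s$ together with its sign on the first piece. This determines a unique $v\in Y$, which is a zero of $F_0$. The bijection is equivariant when $G$ permutes and complements rows.

Near a zero, the $d$ simple roots of $f_s$ are smooth coordinates on the $s$-th sphere. The component of $\phi_\N$ that belongs to $\nu_i$ lists the relative lengths of the pieces of $I_i$, minus $2^{-k}$. So it is an invertible affine function of the $2^k-1$ roots in $I_i$. For $r\le\ell_s$, the component $f_s(q_r)$ equals $q_r-\xi$ times a non-vanishing smooth function, where $\xi$ is the root of $f_s$ near $q_r$. Hence the derivative of $F_0$ at the zero is block diagonal with invertible blocks.
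\end{proof}

\begin{proposition}\label{prop:main}
Let $\M$ be any $j$ masses on $\R^d$, and let $\psi\colon Y\to R$ be any continuous equivariant map. Then $(\phi_\M,\psi)\colon Y\to V$ is a uniform limit of smooth equivariant maps whose zeros are regular and free, and form a number of orbits congruent to $N(c)$ modulo~$2$.
\end{proposition}

\begin{proof}
The map $(1-\theta)\phi_\N+\theta\phi_\M$ is the test map of the masses $(1-\theta)\nu_i+\theta\mu_i$. Its zeros are free by Lemma~\ref{lem:free}. Now apply Lemmas~\ref{lem:parity} and~\ref{lem:model} with $F_1=(\phi_\M,\psi)$.
\end{proof}

\subsection{Counting Gray codes}
The \emph{word} of a $k$-bit Gray code lists, in order, the rows in which its $2^k-1$ changes occur. Give the word $s_1s_2\cdots$ the weight $z_{s_1}z_{s_2}\cdots$, and let $P_k(z_1,\dots,z_k)$ be the sum of the weights of all words of $k$-bit Gray codes. For example, $P_1=z_1$ and $P_2=z_1z_2(z_1+z_2)$.

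A $c$-equiparting matrix amounts to a first column together with $j$ words whose weights multiply to $z^c=z_1^{c_1}\cdots z_k^{c_k}$. By Lemmas~\ref{lem:free} and~\ref{lem:model}, the group $G$, of order $2^k|\Sym_c|$, acts freely on these matrices. Hence
\begin{equation}\label{eq:N}
N(c)=\frac{1}{|\Sym_c|}\cdot\big(\text{coefficient of $z^c$ in }P_k^{\,j}\big).
\end{equation}
The next lemma and the reversal argument in its proof are due to Kliem \cite{Kli}.

\begin{lemma}\label{lem:reverse}
Modulo $2$, the polynomial $P_k$ is congruent to
\[
D_k:=\sum_{\pi\in\Sym_k}z_{\pi(1)}\,z_{\pi(2)}^{2}\,z_{\pi(3)}^{4}\cdots z_{\pi(k)}^{2^{k-1}}.
\]
\end{lemma}

\begin{proof}
Reversal is a weight-preserving involution on words, so only palindromes count modulo $2$. If a palindrome has middle letter $s$, then columns $i$ and $2^k+1-i$ of the code differ precisely in row $s$. No column repeats, so $s$ occurs only in the middle. The palindromes are thus exactly the words $w\,s\,\overline w$, where $w$ is the word of a Gray code on the other $k-1$ rows and $\overline w$ is its reverse. This gives
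\[
P_k\equiv\sum_{s=1}^k z_s\,P_{k-1}(z_1^2,\dots,z_{s-1}^2,z_{s+1}^2,\dots,z_k^2)\pmod 2,
\]
and the claim follows by induction from $P_1=z_1$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $k\ge2$, $m=2^{t-1}$ with $t\ge1$, and $j=2m$. Put $c=me$, where
\[
e_1=e_2=2^{k-1}+1\qquad\text{and}\qquad e_s=2^{s-1}\quad\text{for }3\le s\le k.
\]
Then $N(c)$ is odd.
\end{lemma}

\begin{proof}
The entries of $c$ sum to $(2^k-1)j$, and $|\Sym_c|=2$. Since $m$ is a power of two, Lemma~\ref{lem:reverse} gives $P_k^m\equiv D_k(z_1^m,\dots,z_k^m)\pmod 2$. Squaring yields
\[
P_k^{\,j}\equiv D_k(z_1^m,\dots,z_k^m)^2\pmod 4 .
\]
The coefficient of $z^c$ on the right is the number of ways to write $e=a+b$ with $a$ and $b$ permutations of $(1,2,4,\dots,2^{k-1})$. Comparing binary expansions, we need $a_s=b_s=2^{s-2}$ for $s\ge3$, and $\{a_1,b_1\}=\{a_2,b_2\}=\{1,2^{k-1}\}$. There are exactly two solutions. By \eqref{eq:N} we get $2N(c)\equiv2\pmod4$.
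\end{proof}

\section{Proofs}

In each case the lower bound is \eqref{eq:lower}, so only the upper bounds remain.

\subsection{Proof of Theorem~\ref{th:criterion}}
Let $\M$ be $j$ masses on $\R^d$, where $d=\max_sc_s$. Apply Proposition~\ref{prop:main} with $\psi=0$. Since $N(c)$ is odd, $(\phi_\M,0)$ is a uniform limit of maps that have zeros. As $Y$ is compact, $\phi_\M$ has a zero, which is an equipartition by Lemma~\ref{lem:free}. \qed

\subsection{Proof of Theorem~\ref{th:two}}
\label{sec:plusone}

\subsubsection{The cases of $2^t-1$ and $2^t$ masses}
For (i) let $j=2^t-1$ and $c=(j+2^{t-1},\,j+2^{t-1}-1)$. Then \eqref{eq:N} gives $N(c)=\binom{j}{2^{t-1}}$. This is odd, because $(1+z)^{j}=(1+z^{2^t})/(1+z)=1+z+\dots+z^{j}$ over $\mathbb F_2$. For (ii), Lemma~\ref{lem:odd} with $k=2$ says that $N(3\cdot2^{t-1},3\cdot2^{t-1})$ is odd. In both cases Theorem~\ref{th:criterion} gives the claim.

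\subsubsection{The case of $2^t+1$ masses}
For $t=1$ the claim $\Delta(3,2)=5$ is an instance of (i). So let $t\ge2$, and use the scheme of Section~\ref{sec:scheme} with
\[
k=2,\qquad j=2^t,\qquad c=(3\cdot2^{t-1},\,3\cdot2^{t-1}),\qquad d=3\cdot2^{t-1}+2 .
\]
Then $j$ and $d$ are even, $|G|=8$, and $R=\R^2\oplus\R^2$. As we have just seen, $N(c)$ is odd.

Suppose that $\M=(\mu_1,\dots,\mu_j)$ and one further mass $\mu$ on $\R^d$ have no common equipartition. Consider the continuous functions
\[
\beta(u):=\int\sgn u(x)\,d\mu(x)\quad\text{on }S^d,\qquad
b(v):=\int\sgn\big(v_1(x)v_2(x)\big)\,d\mu(x)\quad\text{on }Y.
\]
These are the Fourier coefficients used by Ramos \cite{Ram}. They satisfy
\[
4\mu(\mathcal O_\alpha(v))=1+\alpha_1\beta(v_1)+\alpha_2\beta(v_2)+\alpha_1\alpha_2\,b(v).
\]
Therefore the equivariant map
\[
F\colon Y\longrightarrow V,\qquad F(v):=\big(\phi_\M(v),\ (\beta(v_1),0),\ (\beta(v_2),0)\big)
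\]
has no zero on the compact set $\{b=0\}$. Choose $\delta>0$ with $\|F\|\ge\delta$ on this set. By Proposition~\ref{prop:main} there is a smooth equivariant map $p$ with $\|p-F\|<\delta$ on $Y$ whose zeros are regular and form an odd number of free orbits. None of them lies in $\{b=0\}$.

Orient $Y$ and $V$, let $W:=\{b>0\}\subset Y$, and consider the Brouwer degree
\[
\deg(p,W):=\sum_{v\in W,\ p(v)=0}\sgn\det dp_v .
\]
Recall that it is defined for all continuous maps without zeros on $\partial W$, is invariant under homotopies through such maps, and vanishes for maps without zeros; see \cite{OR}. We evaluate it in two ways.

\smallskip
\textbf{(1) The degree is zero.} The last coordinate of $F$ vanishes identically. If $w\in V$ has non-zero last coordinate and $\|w\|<\delta$, then $F+w$ has no zeros at all. The linear homotopy from $p$ to $F+w$ stays at distance less than $\delta$ from $F$, so it has no zeros on $\partial W\subseteq\{b=0\}$. Thus $\deg(p,W)=0$.

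\smallskip
\textbf{(2) The degree is an odd multiple of $4$.} Let $K\subset G$ be the subgroup of order $4$ generated by
\[
(v_1,v_2)\longmapsto(v_2,v_1)\qquad\text{and}\qquad(v_1,v_2)\longmapsto(-v_1,-v_2).
\]
The elements of $K$ preserve $b$, and the other four elements of $G$ change its sign. So each $G$-orbit of zeros of $p$ meets $W$ in exactly one $K$-orbit, which has four points.

The two generators have degrees $(-1)^{d}=1$ and $(-1)^{2(d+1)}=1$ on $Y=S^d\times S^d$, so $K$ preserves the orientation of $Y$. It also preserves the orientation of $V$, since $V$ is the sum of two copies of the representation $U^{\oplus j/2}\oplus\R^2$. By equivariance, $\det dp$ has the same sign at the four points of a $K$-orbit. Hence each of the odd number of $G$-orbits contributes $\pm4$ to $\deg(p,W)$.

\smallskip
The two evaluations contradict each other. So $\Delta(2^t+1,2)\le d$, which proves (iii). \qed

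\subsection{Proof of Theorem~\ref{th:three}}
Lemma~\ref{lem:odd} and Theorem~\ref{th:criterion} give \eqref{eq:kliem}. For $k=3$ and $t=1,2$ this reads $\Delta(2,3)\le5$ and $\Delta(4,3)\le10$. These match the lower bounds $\lceil14/3\rceil=5$ and $\lceil28/3\rceil=10$. \qed

\begin{remark}
The bounds for four hyperplanes in \cite[Cor.\,1.7]{BFHZ} follow as well. Bisecting a mass and then equiparting its two halves gives $4\le\Delta(1,4)\le\Delta(2,3)=5$, while \eqref{eq:lower} and \eqref{eq:kliem} give $8\le\Delta(2,4)\le9$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Avis}
D.~Avis, \emph{Non-partitionable point sets}, Inform. Process. Lett. \textbf{19} (1984), 125--129.

\bibitem{Bar}
I.~B\'ar\'any, \emph{Borsuk's theorem through complementary pivoting}, Math. Programming \textbf{18} (1980), 84--88.

\bibitem{BFHZ}
P.~V.~M. Blagojevi\'c, F.~Frick, A.~Haase, and G.~M. Ziegler, \emph{Hyperplane mass partitions via relative equivariant obstruction theory}, Doc. Math. \textbf{21} (2016), 735--771; arXiv:1509.02959.

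\bibitem{Survey}
P.~V.~M. Blagojevi\'c, F.~Frick, A.~Haase, and G.~M. Ziegler, \emph{Topology of the Gr\"unbaum--Hadwiger--Ramos hyperplane mass partition problem}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6795--6824.

\bibitem{Fri}
F.~Frick, \emph{Counterexamples to the Ramos conjecture for two hyperplanes}, preprint, 2026, arXiv:2609.26723.

\bibitem{Gru}
B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Had}
H.~Hadwiger, \emph{Simultane Vierteilung zweier K\"orper}, Arch. Math. (Basel) \textbf{17} (1966), 274--278.

\bibitem{Kli}
J.~Kliem, \emph{Counting Gray codes for an improved upper bound of the Gr\"unbaum--Hadwiger--Ramos problem}, preprint, 2021, arXiv:2110.07286.

\bibitem{MVZ}
P.~Mani-Levitska, S.~Vre\'cica, and R.~\v Zivaljevi\'c, \emph{Topology and combinatorics of partitions of masses by hyperplanes}, Adv. Math. \textbf{207} (2006), 266--296.

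\bibitem{Mat}
J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{Mus}
O.~R. Musin, \emph{Borsuk--Ulam type theorems for manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2551--2560.

\bibitem{OR}
E.~Outerelo and J.~M. Ruiz, \emph{Mapping Degree Theory}, Graduate Studies in Mathematics 108, Amer. Math. Soc., 2009.

\bibitem{Ram}
E.~A. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{Sob}
P.~Sober\'on, \emph{Four hyperplanes do not always equipartition a mass in $\R^4$}, preprint, 2026, arXiv:2608.23312.

\bibitem{VZ}
S.~T. Vre\'cica and R.~T. \v Zivaljevi\'c, \emph{Hyperplane mass equipartition problem and the shielding functions of Ramos}, preprint, 2015, arXiv:1508.01552.

\bibitem{Ziv}
R.~T. \v Zivaljevi\'c, \emph{Computational topology of equipartitions by hyperplanes}, arXiv:1111.1608.

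\end{thebibliography}

\end{document}
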